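\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Strong Monotonicity of Spectral Radius Characterizes Quasi-Compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Perron and Frobenius, decreasing an irreducible nonnegative matrix decreases its spectral radius. This extends to irreducible positive operators whose spectral radius is a pole of the resolvent. We prove the converse on a class of Banach lattices that includes all Banach function spaces. We then show that the growth rate of an irreducible positive kernel is strictly monotone if and only if the kernel is quasi-compact on a weighted $L^2$-space. In particular, an ergodic stationary Markov chain has a spectral gap on such a space exactly when the hitting time of every set of positive measure has an exponential tail. No minorization or reversibility is assumed. We also solve a problem of Hadwin, Kitover and Orhon by describing the Banach lattices that carry a positive compact band irreducible quasinilpotent operator.
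\end{abstract}
\maketitle

Perron and Frobenius showed that the spectral radius $\rho(T)$ of an irreducible nonnegative matrix $T$ drops as soon as any entry of $T$ is lowered. It is convenient to give this property a name.

\begin{definition}
A positive operator $T$ on a Banach lattice is \emph{strongly monotone} if $\rho(S)<\rho(T)$ whenever $0\le S\le T$ and $S\ne T$.
\end{definition}

Our Banach lattices are real and of dimension greater than one, and spectral notions refer to the complexification. We call $T$ \emph{quasi-compact} if its essential spectral radius satisfies $\rho_{ess}(T)<\rho(T)$.

The comparison theorem of Perron and Frobenius was carried over to infinite dimensions by Marek~\cite{Ma}, Alekhno~\cite{Al}, Bernik, Marcoux and Radjavi~\cite{BMR}, Gao~\cite{Ga}, and Hadwin, Kitover and Orhon~\cite{HKO}. We will use the following version. Its first three assertions go back to~\cite{Ki}.

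\begin{theorem}\label{hko} {\rm(\cite[Lemma 8 and Theorem 9(a)]{HKO})}
Let $X$ be a Banach lattice on which the sequential Lorentz seminorm $l(x)=\inf\{\lim\|x_n\|:0\le x_n\uparrow|x|\}$ is a norm. Let $T$ be a positive, band irreducible, $\sigma$-order continuous operator on $X$, and let $\rho(T)$ be a pole of the resolvent $R(\lambda,T)$. Then $\rho(T)>0$, the pole is simple, its spectral projection is a $\sigma$-order continuous operator of rank one, and $T$ is strongly monotone.
\end{theorem}

Without the pole, Dobrick~\cite{Do} has recently shown that $0\le S\le T$ and $\rho(S)=\rho(T)$ imply an inclusion of the peripheral spectra. This leaves open which operators are strongly monotone.

For countable matrices the answer is known, with $\rho$ replaced by the growth rate of the diagonal entries of the powers. By the work of Salama~\cite{Sa}, Gurevich and Savchenko~\cite{GS} and Ruette~\cite{Ru} (see also~\cite{Sw}), strict monotonicity of this rate is equivalent to strong positive recurrence. By the theorem of Cyr and Sarig~\cite{CS}, the latter amounts to a spectral gap on a suitable Banach space. The parallel theory of geometric ergodicity, begun by Kendall, relates exponential hitting times to a spectral gap on a weighted $L^\infty$-space \cite{Nu,MT,KM}. These theories rest on renewal at a state or at a small set, so they need a power of $T$ to dominate a positive operator of rank one. For general positive operators, such as averages of composition operators, no such minorant exists.

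Our aim is to show that strong monotonicity forces quasi-compactness nonetheless. We prove this on a given Banach lattice in Theorem~\ref{main1}, which is the converse of Theorem~\ref{hko}. In Theorem~\ref{main2} no space is given in advance, and we construct a weighted $L^2$-space on which the operator is quasi-compact. Finally, Theorem~\ref{qn} answers the question posed at the end of~\cite{HKO}.

We need a way to measure the support of a vector.

\begin{definition}
Let $X$ be a Banach lattice, $e\in X_+$ and $\varphi\in X'_+$. For $y\in X_+$ put
$$s(y)=\sup_{k\in\mathbb N}\varphi(e\wedge ky).$$
\end{definition}

\begin{remark}\label{rep}
The Hausdorff completion of $X$ for the seminorm $\varphi(|\cdot|)$ is an AL-space. Project it onto the band generated by the image of $e$ and apply Kakutani's theorem. This gives a measure $\nu$ of total mass $\varphi(e)$ and a continuous lattice homomorphism $j:X\to L^1(\nu)$ such that $je=\one$ and $\varphi(e\wedge y)=\int\one\wedge jy\,d\nu$ for $y\ge0$. Hence $s(y)=\nu\{jy>0\}$.
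\end{remark}

Both main results depend on the next lemma. It says that an inequality of Faber--Krahn type implies quasi-compactness on every Banach lattice.

\begin{lemma}\label{fk}
Let $T$ be a positive operator on a Banach lattice $X$ with $\rho(T)=1$. Suppose that for some $e\in X_+$, $\varphi\in X'_+$ and $\delta>0$
\begin{equation*}
\|(y-Ty)^+\|\ge\delta\|y\|\quad\text{whenever } y\in X_+ \text{ and } s(y)<\delta. \tag{$\star$}
\end{equation*}
Then $T$ is quasi-compact.
\end{lemma}

\begin{proof}
Part 1. Let $|\lambda|=1$ and let $F\ne\{0\}$ be a finite dimensional subspace of $\ker(\lambda-T)$. We claim that there is a set $E$ with $\nu(E)\ge\delta$ such that the restrictions to $E$ of the functions in $jF$ are exactly the multiples of one function without zeros on $E$.

Let $x_1,\dots,x_n$ be a basis of $F$. For a unit vector $\xi\in\mathbb C^n$ put $x_\xi=\sum\bar\xi_ix_i$, and let
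$$z=\Big(\sum|x_i|^2\Big)^{1/2}=\sup_\xi|x_\xi|.$$
Since $|x_\xi|\le T|x_\xi|\le Tz$, we have $z\le Tz$. By $(\star)$ the set $\Omega_0=\{jz>0\}$ has measure at least $\delta$. On $\Omega_0$ the function $\theta=(jx_1,\dots,jx_n)/jz$ takes values in the unit sphere, and $jx_\xi=\langle\theta,\xi\rangle jz$. On the set $\{|\langle\theta,\xi\rangle|=1\}$ we have $jx_i=\xi_i\,jx_\xi$ and $jx_\xi\neq0$. So it is enough to show that one of these sets has measure at least $\delta$.

Suppose that none has. Then for each $\xi$ there is $c\in(0,1)$ with $\nu\{|\langle\theta,\xi\rangle|>c\}<\delta$. By compactness of the sphere there are unit vectors $\xi^1,\dots,\xi^m$, numbers $c_1,\dots,c_m\in(0,1)$ and $a>0$ such that
$$\nu\{|\langle\theta,\xi^k\rangle|>c_k\}<\delta\ \text{ for all }k,\qquad \sum_{k=1}^m\big(|\langle\theta,\xi^k\rangle|-c_k\big)^+\ge a\ \text{ on }\Omega_0.$$

Let $\varepsilon>0$ and $v=tR(1+\varepsilon,T)e$, where $t>0$. Then $Tv\le(1+\varepsilon)v$ and $jv>0$ a.e. Since $\nu(\Omega_0)\ge\delta$, we can choose $t$ so that
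$$\nu\{jz>jv\}\le\delta/2\le\nu(D),\qquad\text{where } D=\{jz\ge jv\}\subseteq\Omega_0.$$
If $0\le x\le Tx$, $c>0$ and $y=(x-cv)^+$, then
\begin{equation*}
Ty\ge\big(x-c(1+\varepsilon)v\big)^+=\big((1+\varepsilon)(x-cv)-\varepsilon x\big)^+\ge y-\varepsilon x. \tag{$\star\star$}
\end{equation*}
The vector $y_0=(z-v)^+$ has $s(y_0)\le\delta/2$, so $(\star)$ and $(\star\star)$ give $\|y_0\|\le\varepsilon\|z\|/\delta$. Next consider
$$y_k=\big(|x_{\xi^k}|-c_k(v\vee z)\big)^+,\qquad k=1,\dots,m.$$
As $v\vee z=v+y_0$, the vector $y_k$ differs from $(|x_{\xi^k}|-c_kv)^+$ by at most $y_0$. By $(\star\star)$,
$$\|(y_k-Ty_k)^+\|\le\varepsilon\|z\|+(1+\|T\|)\|y_0\|.$$
Moreover $\{jy_k>0\}\subseteq\{|\langle\theta,\xi^k\rangle|>c_k\}$, so $s(y_k)<\delta$. Hence $(\star)$ shows that $\|y_k\|\to0$ as $\varepsilon\to0$. On $D$ we have $j(v\vee z)=jz$, and therefore $\sum_{k=1}^m jy_k\ge a\,jz$. Thus $\int_Djz\,d\nu\to0$. This is impossible, because $\nu(D)\ge\delta/2$ and the fixed function $jz$ is strictly positive on $\Omega_0\supseteq D$. The claim is proved.

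The vectors $x\in F$ with $jx=0$ on $E$ form a hyperplane of $F$. If it is nonzero, the claim applied to it yields a set disjoint from $E$, up to a null set. Repeating this we obtain $\dim F$ disjoint sets of measure at least $\delta$. Consequently $\dim\ker(\lambda-T)\le\varphi(e)/\delta$.

Part 2. Let $\hat X$ be the ultrapower of $X$ along a free ultrafilter $\mathcal U$ on $\mathbb N$, and let $\hat T$ and $\hat\varphi$ be the canonical extensions. We check that $\hat T$ satisfies $(\star)$ with $e$, $\hat\varphi$ and $\delta$. Let $y\in\hat X$ be represented by $y_n\ge0$, and let $s(y)<\delta$. For a fixed $k$ and $\mathcal U$-almost all $n$,
$$s\big((y_n-e/k)^+\big)=\nu\{jy_n>1/k\}\le\varphi(e\wedge ky_n)<\delta.$$
So the inequality in $(\star)$ holds for $(y-e/k)^+$. Letting $k\to\infty$ we get it for $y$.

By Part 1, $\ker(\lambda-\hat T)$ is finite dimensional whenever $|\lambda|=1$. A boundary point $\lambda$ of $\sigma(T)$ with this property is a pole of the resolvent of finite algebraic multiplicity. This is a result of Groh and Caselles; see \cite[Corollary 3.2]{Gl}. Hence $\rho_{ess}(T)<1$.
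\end{proof}

\begin{remark}
The closest earlier criteria are the Doeblin type conditions of Lotz~\cite{Lo} and Mart\'{\i}nez~\cite{Mr}, whose proofs also pass to an ultrapower, and the criteria of Miclo~\cite{Mi} and Wang~\cite{Wa} for Markov operators on $L^2$. They are discussed in~\cite{Gl}.
\end{remark}

We come to the first main result.

\begin{theorem}\label{main1}
Let $X$ be a Banach lattice with a nonzero positive $\sigma$-order continuous functional. Assume that $X$ has a quasi-interior point or the principal projection property. For a positive, band irreducible, $\sigma$-order continuous operator $T$ on $X$ the following are equivalent.

\noindent $(a)$ $T$ is strongly monotone.

\noindent $(b)$ $\rho(MT)<\rho(T)$ whenever $0\le M\le I$ and $M\ne I$.

\noindent $(c)$ $T$ is quasi-compact.

\noindent $(d)$ $\rho(T)$ is a pole of the resolvent $R(\lambda,T)$.
\end{theorem}

\begin{proof}
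Fix a positive $\sigma$-order continuous functional $\varphi$ and $e\ge0$ with $\varphi(e)=1$. Let $R=R(\lambda,T)$ for some $\lambda>\rho(T)$. For nonzero $x\ge0$ we have $TRx\le\lambda Rx$. By $\sigma$-order continuity the band generated by $Rx$ is $T$-invariant, so $Rx$ is a weak unit.

$(a)\Rightarrow(b)$ Since $T\neq0$ and $TR=RT$, the range of $T$ contains a weak unit. If $MT=T$, the positive $\sigma$-order continuous operator $I-M$ vanishes at this weak unit, whence $M=I$.

$(b)\Rightarrow(c)$ Taking $M=0$ we see that $\rho(T)>0$, and we may assume that $\rho(T)=1$. Suppose that $T$ is not quasi-compact. By Lemma~\ref{fk} there are $y_n\ge0$ such that
$$\|y_n\|=1,\qquad s(y_n)<2^{-n-1},\qquad d_n:=(y_n-Ty_n)^+\to0.$$
Put $y=\sum_{n\ge1}2^{-n}y_n$. By Remark~\ref{rep}, $s(y)\le1/2$. If $y$ were a weak unit, we would have $e\wedge ky\uparrow e$ and $s(y)=1$. So there is a nonzero $x\ge0$ disjoint from $y$.

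We need an operator $M\ne I$ with $0\le M\le I$ and $My=y$. If $X$ has the principal projection property, take the projection onto the band generated by $y$. If $X$ has a quasi-interior point $u$, identify the ideal generated by $u$ with a space $C(K)$. Multiplication by $x\wedge u$ extends by continuity to a nonzero operator $N$ on $X$ with $0\le N\le I$. Since $Ny=\lim_k N(y\wedge ku)=0$, we can take $M=I-N$.

Now $y_n=My_n\le MTy_n+d_n$. By $(b)$ the operator $I-MT$ has a positive inverse. Hence $0\le y_n\le(I-MT)^{-1}d_n\to0$, a contradiction.

$(c)\Rightarrow(d)$ This follows from $\rho(T)\in\sigma(T)$.

$(d)\Rightarrow(a)$ The functional $\psi=\varphi\circ R$ is the sum of a norm convergent series of positive $\sigma$-order continuous functionals, so it is $\sigma$-order continuous. It is strictly positive because $\varphi$ does not vanish at weak units. Since $\psi(|x|)\le\|\psi\|\,l(x)$, the seminorm $l$ is a norm and Theorem~\ref{hko} applies.
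\end{proof}

\begin{remark}
The assumptions on $X$ hold for every Banach lattice with order continuous norm and for every Banach function space over a $\sigma$-finite measure. The required functional always exists in the situation of Theorem~\ref{hko}, where the spectral projection supplies one. The proof of $(b)\Rightarrow(c)$ uses neither irreducibility nor $\sigma$-order continuity of $T$.
\end{remark}

On $L^p$, $1\le p<\infty$, and on similar spaces we obtain a list of all strongly monotone operators.

\begin{corollary}
A nonzero positive operator $T$ on a Banach lattice $X$ with order continuous norm is strongly monotone if and only if it is quasi-compact and there is a band projection $P$ such that $T=PTP$ and $T|PX$ has no nontrivial invariant band.
\end{corollary}

\begin{proof}
If $T=PTP$ and $0\le S\le T$, then $S=PSP$. So Theorem~\ref{main1}, applied on $PX$, gives the equivalence once $P$ is known to exist (the case $\dim PX=1$ is trivial).

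Let $T$ be strongly monotone, and let $Q$ be the projection onto a $T$-invariant band. Then $T$ is block triangular, so one of the operators $QTQ$ and $(I-Q)T(I-Q)$ has spectral radius $\rho(T)$, and hence equals $T$. For the projection $P$ onto the band generated by $TX$ this gives $T=PTP$. For $Q\le P$ the first alternative gives $Q=P$, and the second gives $Q=0$.
\end{proof}

In many applications the operator is given first and a suitable space has to be found. We turn to this situation.

\begin{definition}
Let $(\Omega,\mu)$ be a probability space that is not a single atom. A \emph{kernel} is a positively homogeneous, countably additive map $T$ of the cone of measurable functions $\Omega\to[0,\infty]$, taken modulo null sets, into itself. It is \emph{irreducible} if $\sum_{n\ge1}T^nf>0$ a.e.\ for every nonzero $f\ge0$. Its \emph{growth rate} is
$$\gamma(T)=\limsup_{n\to\infty}\Big(\int T^n\one\,d\mu\Big)^{1/n}.$$
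\end{definition}

\begin{remark}
A kernel need not be an integral operator. The exceptional null set in the definition of irreducibility may depend on $f$, so this notion is much weaker than the one used in \cite{Nu,MT}. The growth rate of $\int v\,T^nu\,d\mu$, for strictly positive $u,v$ with $\int uv\,d\mu=1$, is covered by passing to the kernel $u^{-1}T(u\,\cdot)$ and the measure $uv\mu$.
\end{remark}

Here is the second main result.

\begin{theorem}\label{main2}
Let $T$ be an irreducible kernel such that $\int T^n\one\,d\mu<\infty$ for all $n$ and $0<\gamma(T)<\infty$. The following are equivalent.

\noindent $(a)$ $\gamma(S)<\gamma(T)$ for every kernel $S\le T$ with $S\ne T$.

\noindent $(b)$ For every set $A$ with $\mu(A)<1$ the numbers $p_n(A)=\int T(\chi_AT)^n\one\,d\mu$ satisfy $\limsup p_n(A)^{1/n}<\gamma(T)$.

\noindent $(c)$ There is a weight $w>0$ with $w,1/w\in L^1(\mu)$ such that $T$ is bounded and quasi-compact on $L^2(w\mu)$.

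In this case $\gamma(T)$ is the spectral radius of $T$ on $L^2(w\mu)$ and is an algebraically simple eigenvalue.
\end{theorem}

\begin{proof}
We begin with an observation. Suppose that $T$ is bounded and quasi-compact on a Banach function space $Y$ with $L^\infty(\mu)\subseteq Y\subseteq L^1(\mu)$, and let $r$ be its spectral radius there. Then $T$ is band irreducible and $\sigma$-order continuous on $Y$. The integral is a strictly positive $\sigma$-order continuous functional on $Y$, so Theorem~\ref{hko} applies. The projection $\lim_{\lambda\downarrow r}(\lambda-r)R(\lambda,T)$ is positive, nonzero and $\sigma$-order continuous, so it does not vanish at $\one$. Hence $\sum\lambda^{-n-1}\int T^n\one\,d\mu\to\infty$ as $\lambda\downarrow r$. This gives $\gamma(T)\ge r$. The opposite inequality is clear, so $r=\gamma(T)$. For $Y=L^2(w\mu)$ we get the last assertion of the theorem.

$(c)\Rightarrow(a)$ A kernel is determined by its action on bounded functions, so $S$ and $T$ differ on $L^2(w\mu)$. On this space $\gamma(S)\le\rho(S)<\rho(T)=\gamma(T)$ by Theorem~\ref{hko}.

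$(a)\Rightarrow(b)$ Irreducibility implies that $T\one>0$ a.e. So the kernel $S=\frac12(\one+\chi_A)T$ differs from $T$. It remains to note that $T(\chi_AT)^n\le2S^{n+1}$.

$(b)\Rightarrow(c)$ We may assume that $\gamma(T)=1$.

Part 1. We show that there are $\delta,C>0$ and $\alpha\in(0,1)$ such that
\begin{equation*}
p_n(A)\le C\alpha^n\quad\text{for all } n\ge0 \text{ and all } A \text{ with }\mu(A)\le\delta. \tag{$\star\star\star$}
\end{equation*}
The numbers $p_n(A)$ increase with $A$, and $p_n(\Omega)<\infty$. So if the assertion fails, then for every $k\ge2$ there are $n_k\ge k$ and $A_k$ with $\mu(A_k)\le2^{-k}$ and $p_{n_k}(A_k)>(1-1/k)^{n_k}$. The set $\bigcup A_k$ has measure at most $1/2$ and violates $(b)$.

Part 2. We show that the small set may be changed at every step. Fix $\alpha<\beta<\theta<1$. Choose first $\varepsilon>0$ and then $\eta\in(0,1)$ so that
$$\varepsilon\sum_{k\ge1}(\beta/\theta)^k\le\frac12,\qquad \sum_{k\ge1}\delta_k\le\delta,\quad\text{where }\ \delta_k=\Big(\frac{\eta C\alpha^{k-1}}{\varepsilon\beta^k}\Big)^{1/2}.$$
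Let $\mathcal M=\{m:0\le m\le\one,\ \int m\,d\mu\le\eta\}$. Put $a_0=1$ and
$$a_n=\sup\Big\{\int m_nT\cdots m_1T\one\,d\mu:\ m_1,\dots,m_n\in\mathcal M\Big\}<\infty.$$
We claim that the sequence $b_n=\theta^{-n}a_n$ is bounded.

Given $m_1,\dots,m_n\in\mathcal M$, put $g_0=\one$ and
$$B_k=\{m_kTg_{k-1}>\varepsilon\beta^k\},\qquad g_k=\chi_{B_k}m_kTg_{k-1}.$$
We prove by induction that $\int Tg_{k-1}\,d\mu\le C\alpha^{k-1}$ and $\mu(B_k)\le\delta_k$. If this holds for all smaller indices, then $A=\bigcup_{i<k}B_i$ has measure at most $\delta$. As $g_{k-1}\le(\chi_AT)^{k-1}\one$, the first inequality follows from $(\star\star\star)$. The inequalities of Markov and Cauchy--Schwarz then give
$$\mu(B_k)\le(\varepsilon\beta^k)^{-1/2}\int(m_kTg_{k-1})^{1/2}d\mu\le\delta_k.$$

Iterating $m_kTg_{k-1}\le g_k+\varepsilon\beta^k\one$ we obtain
$$m_nT\cdots m_1T\one\le g_n+\varepsilon\sum_{k=1}^n\beta^k\,m_nT\cdots m_{k+1}T\one.$$
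Hence $a_n\le C\alpha^{n-1}+\varepsilon\sum_{k=1}^n\beta^ka_{n-k}$. Therefore $b_n\le C/\alpha+\frac12\max_{i<n}b_i$, and the claim follows.

Part 3. We construct a Banach function space on which $T$ is quasi-compact. Put
$$\|f\|=\sup\Big\{\theta^{-n}\int m_nT\cdots m_1T|f|\,d\mu:\ n\ge0,\ m_1,\dots,m_n\in\mathcal M\Big\}.$$
This function norm has the Fatou property, so $X=\{f:\|f\|<\infty\}$ is a Banach function space. We have $X\subseteq L^1(\mu)$, and $L^\infty(\mu)\subseteq X$ by Part 2. By definition $\|mTf\|\le\theta\|f\|$ for $m\in\mathcal M$ and $f\ge0$. The choice $m=\eta\one$ shows that $T$ is bounded on $X$. Its spectral radius $r$ is at least $\gamma(T)=1$.

Let $y\in X_+$, and suppose that $A=\{y>0\}$ has measure less than $\eta$. Then $\chi_A\in\mathcal M$ and $y\le r^{-1}\chi_ATy+(y-r^{-1}Ty)^+$. Hence
$$\|(y-r^{-1}Ty)^+\|\ge(1-\theta)\|y\|.$$
Apply Lemma~\ref{fk} to $r^{-1}T$, with $e=\one$ and with the integral as $\varphi$. We conclude that $T$ is quasi-compact on $X$. By the observation at the start of the proof, $r=1$ and this point is a simple pole.

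Part 4. We pass from $X$ to a Hilbert space. Let $\Pi$ be the spectral projection of $T$ on $X$ for the peripheral spectrum. It has finite rank, and $\|T^n(I-\Pi)\|\to0$. All peripheral poles are simple, because $\|R(t\lambda,T)\|\le\|R(t,T)\|$ for $|\lambda|=1<t$. So $T$ is diagonalizable on the range of $\Pi$, with unimodular eigenvalues, and some sequence of powers $T^{n_k}$ converges to $\Pi$ in norm. In particular $\Pi\ge0$. If $f_i\downarrow0$ in $X$, then $\lim_i\int\Pi f_i\,d\mu\le\|\Pi-T^{n_k}\|\,\|f_1\|$ for all $k$. Thus $\Pi$ is $\sigma$-order continuous.

Let $Jf=(\int f\,d\mu)\one$. Choose $N\ge1$ and $c>0$ so that the operators
$$U_1=2(T^N-\Pi),\qquad U_2=cT,\qquad U_3=cJ$$
have norm at most $1/12$ on $X$. Lemma~\ref{weight} in the appendix provides a strictly positive $w\in L^1(\mu)$ such that $\int(U_if)^2w\,d\mu\le\int f^2w\,d\mu$ for $f\in X$ and $i=1,2,3$.

The inequality for $U_3$, applied to $f=\min(1/w,k)$ with $k\to\infty$, shows that $1/w\in L^1(\mu)$. The inequality for $U_2$ and monotone convergence show that $T$ is bounded on $L^2(w\mu)$. The inequality for $U_1$ shows that $\Pi$ extends from the dense subspace $L^\infty(\mu)$ to a finite rank operator on $L^2(w\mu)$ at distance at most $1/2$ from $T^N$. So on $L^2(w\mu)$ we have
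$$\rho_{ess}(T)\le2^{-1/N}<1=\gamma(T)\le\rho(T).$$
\end{proof}

\begin{corollary}\label{markov}
Let $(\xi_n)_{n\ge0}$ be a stationary Markov chain on an arbitrary measurable space, with invariant distribution $\mu$ and transition operator $T$. The following are equivalent.

\noindent $(a)$ For every set $E$ with $\mu(E)>0$ the probability $\mathbb P(\xi_1\notin E,\dots,\xi_n\notin E)$ decays exponentially in $n$, at a rate that may depend on $E$.

\noindent $(b)$ The chain is ergodic, and $T$ is bounded and quasi-compact on $L^2(w\mu)$ for some weight $w$ with $w,1/w\in L^1(\mu)$.

If these conditions hold and $1$ is the only unimodular eigenvalue of $T$ on $L^1(\mu)$, then there are $C>0$ and $q<1$ such that
$$|\mathbb P(\xi_0\in A,\ \xi_n\in B)-\mu(A)\mu(B)|\le Cq^n\quad\text{for all }A,\ B \text{ and } n.$$
\end{corollary}

\begin{proof}
The case of a single atom is trivial. The kernel $T$ is irreducible exactly when the stationary chain visits each set of positive measure almost surely, that is, when it is ergodic. Both $(a)$ and $(b)$ imply this. Since $\gamma(T)=1$ and $p_n(A)=\mathbb P(\xi_1\in A,\dots,\xi_n\in A)$, the equivalence follows from Theorem~\ref{main2}. Under the additional assumption the peripheral spectrum on $L^2(w\mu)$ consists of the simple eigenvalue $1$, whose spectral projection is $J$. So $\|T^n-J\|$ decays exponentially, and we use the embeddings $L^\infty(\mu)\subseteq L^2(w\mu)\subseteq L^1(\mu)$.
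\end{proof}

\begin{remark}
Exponential hitting times have been related to Poincar\'e inequalities in \cite{CGZ,Ku}. There the passage from hitting times to a spectral gap needs additional local assumptions on the process.
\end{remark}

Let us examine the hypotheses of the two theorems. The $\sigma$-order continuous functional in Theorem~\ref{main1} cannot be dropped, even if $X$ is separable or Dedekind complete and $l$ coincides with the norm.

\begin{example}
Let $X$ be the space of continuous functions on the circle, or its Dedekind completion. Let $T$ be the lattice isomorphism induced by an irrational rotation. It is order continuous, and its spectrum is the unit circle, so $\rho(T)=1$ is not a pole. Every nonzero $g\ge0$ dominates a nonzero nonnegative continuous function. Hence $\sup_{0\le k<n}T^kg\ge c\one$ for some $n$ and $c>0$, and $T$ is ideal irreducible.

Let $0\le S\le T$ and $S\ne T$. Then $g=\one-S\one$ is positive and nonzero. For $k<n$ we have $S^n\one\le T^kS\one=\one-T^kg$. Thus $\|S^n\|\le1-c$, and $T$ is strongly monotone.
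\end{example}

The weight in Theorem~\ref{main2} cannot be omitted, since there are geometrically ergodic chains without a spectral gap on $L^2(\mu)$ \cite[Theorem 1.4]{KM}. Nor can we use the weighted $L^\infty$- or $L^1$-spaces of the classical theory.

\begin{example}
Let $\mu$ be the uniform measure on $\{-1,1\}^{\mathbb N}$. At each step replace every coordinate, independently and with probability $1/2$, by a new random sign. The transition operator $T$ multiplies the Walsh functions of degree $k$ by $2^{-k}$. So it is irreducible and quasi-compact on $L^2(\mu)$.

By the law of large numbers the distribution of $(\xi_0,\xi_n)$ is singular to $\mu\otimes\mu$. Hence $T^n$ is disjoint from all integral operators. On a weighted $L^1$-space every finite rank operator $K$ is an integral operator, and every operator has the same norm as its modulus. If $T$ is bounded on such a space, then $\|T^n-K\|\ge\|T^n\|$ for all $n$ and $K$, so $T$ is not quasi-compact. As $T$ is symmetric, the same holds by duality on weighted $L^\infty$-spaces.
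\end{example}

It remains to consider operators that are not $\sigma$-order continuous. Here even a compact band irreducible operator can fail to be strongly monotone, and it can be quasinilpotent. Example 16 in~\cite{HKO}, based on an example of Abramovich, Aliprantis and Burkinshaw, shows this on a Marcinkiewicz space. Problem 18 in~\cite{HKO} asks for a description of the Banach lattices on which such quasinilpotent operators exist.

\begin{theorem}\label{qn}
For a Banach lattice $X$ the following are equivalent.

\noindent $(a)$ Some positive compact band irreducible operator on $X$ is quasinilpotent.

\noindent $(b)$ Some positive compact band irreducible operator on $X$ is not strongly monotone.

\noindent $(c)$ $X$ has a weak unit and a positive functional that vanishes on no nonzero band, and the norm of $X$ is not order continuous.

In particular, a separable Banach lattice satisfies $(a)$ if and only if its norm is not order continuous.
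\end{theorem}

\begin{proof}
$(a)\Rightarrow(b)$ Compare the operator with $S=0$.

$(b)\Rightarrow(c)$ Let $T$ be as in $(b)$. Its range is nonzero and separable, so it lies in a nonzero principal band. This band is invariant, hence equal to $X$, and $X$ has a weak unit. Choose functionals $g_n$ of norm one that separate the points of $TX$, and put $f=\sum2^{-n}T'|g_n|$. If $f$ vanishes on a nonzero band, then so does $T$. The band is then invariant and $T=0$, which is impossible. If the norm were order continuous, $T$ would be ideal irreducible. A compact ideal irreducible positive operator has positive spectral radius by de Pagter's theorem~\cite{Pa}, so $T$ would be strongly monotone by Theorem~\ref{hko}.

$(c)\Rightarrow(a)$ Let $u$ be a weak unit and let $f$ be the given functional. We first find a weak unit $e$ that is not a quasi-interior point. If $u$ is not quasi-interior, take $e=u$.

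Suppose that $u$ is quasi-interior. Then $f$ is strictly positive. Indeed, let $x\ge0$ be nonzero and choose $c>0$ with $(x-cu)^+\ne0$. Every $y\ge0$ in the band generated by $(x-cu)^+$ satisfies $y\wedge ku\le(k/c)x$, and $y\wedge ku\to y$ in norm. So $f(x)=0$ would make $f$ vanish on this band.

Since the norm is not order continuous, some closed ideal $L$ is not a band \cite[Corollary 2.4.4]{MN}. Take a maximal disjoint family of nonzero vectors in $(L\cup L^d)\cap[0,u]$. It is countable because $f$ is strictly positive. Denote it by $\{e_n\}$ and put $e=\sum2^{-n}e_n\in L+L^d$. By maximality $e$ is a weak unit. For $0\le y\in L^{dd}$ we have $y\wedge ke\in L$ for all $k$. As $L\ne L^{dd}$, the vector $e$ is not quasi-interior.

We now construct the operator. There is a nonzero positive functional $\psi$ with $\psi(e)=0$. For $v\ge0$ the formula $f_v(y)=\sup_kf(y\wedge kv)$, $y\ge0$, defines a functional with $0\le f_v\le f$. It agrees with $f$ on the ideal generated by $v$ and vanishes on $\{v\}^d$. Put $\varphi=\psi+f-f_e$, so that $\varphi(e)=0$, and choose $x\ge0$ with $\varphi(x)>0$. Define
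$$u_n=e\wedge(x-ne)^+,\qquad h_n=f_{(ne-x)^+},\qquad Ty=\varphi(y)e+\sum_{n\ge1}2^{-n}h_n(y)u_n.$$
The series converges in operator norm, so $T$ is positive and compact. The functional $\varphi$ vanishes at $e$ and at every $u_m$, and $h_n(u_m)=0$ for $n\le m$. Hence the partial sums are nilpotent. An isolated point of the spectrum cannot disappear under small perturbations, so $T$ is quasinilpotent.

Let $\mathfrak B$ be a nonzero $T$-invariant band. If $\varphi$ does not vanish on $\mathfrak B$, then $e\in\mathfrak B$ and $\mathfrak B=X$. Suppose that $\varphi$ vanishes on $\mathfrak B$. Then $f=f_e$ on $\mathfrak B$, so there is $y\in\mathfrak B\cap[0,e]$ with $f(y)>0$. We have
$$h_n(y)\ge f\big(y\wedge(e-x/n)^+\big)\to f(y).$$
Thus $u_n\in\mathfrak B$ for some $n$. As $e$ is a weak unit, it follows that $(x-ne)^+\in\mathfrak B$. But $\varphi((x-ne)^+)\ge\varphi(x)>0$, a contradiction. So $T$ is band irreducible.

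The last assertion holds because a separable Banach lattice has a weak unit and a strictly positive functional.
\end{proof}

One hypothesis of Theorem~\ref{main1} was used only to produce the operator $M$, and we do not know whether it is needed.

\begin{problem}
Does $(a)$ imply $(c)$ in Theorem~\ref{main1} when $X$ has neither a quasi-interior point nor the principal projection property?
\end{problem}

\centerline{\textbf{Appendix}}
\medskip

The following change of density belongs to a circle of results due to Johnson and Jones~\cite{JJ} and to Rubio de Francia. A closely related statement for spaces with order continuous norm is in \cite[Section 2.3]{KLW}. Our space need not have order continuous norm, so we include a proof. It borrows the maximization of a logarithmic integral from the theory of log-optimal portfolios.

\begin{lemma}\label{weight}
Let $X$ be a Banach function space over a probability measure $\mu$, with $L^\infty(\mu)\subseteq X\subseteq L^1(\mu)$. Let $U_1,\dots,U_p$ be differences of positive $\sigma$-order continuous operators on $X$, with $\sum\|U_i\|\le1/4$. Then there is a strictly positive $w\in L^1(\mu)$ such that
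$$\sum_i\int(U_if)^2w\,d\mu\le\int f^2w\,d\mu,\qquad f\in X.$$
\end{lemma}

\begin{proof}
Put $\Delta(f)=\sum_i(U_if)^2$. By $\sigma$-order continuity, $\Delta(f_n)\to\Delta(f)$ a.e.\ whenever $f_n\to f$ a.e.\ and $|f_n|\le|f|\in X$. Let $\mathcal C$ be the set of all nonnegative functions of the form
$$G=\one+D-F,\qquad D=\sum_k\Delta(f_k),\qquad F=\sum_kf_k^2,$$
where $\{f_k\}$ is a finite family in $X$. This set is convex and contains $\one$.

Krivine's form of Grothendieck's inequality \cite[Theorem 1.f.14]{LT} states that every bounded operator $U$ between Banach lattices satisfies
$$\Big\|\Big(\sum|Uf_k|^2\Big)^{1/2}\Big\|\le K_G\|U\|\,\Big\|\Big(\sum|f_k|^2\Big)^{1/2}\Big\|,\qquad K_G<2.$$
Hence $\|\sqrt D\|\le\frac12\|\sqrt F\|$, and $\|\sqrt{G+F}\|\le\|\one\|+\frac12\|\sqrt{G+F}\|$. Thus $\|\sqrt G\|\le2\|\one\|$ for all $G\in\mathcal C$. Since $\log G\le2\sqrt G$, the number $\Lambda=\sup_{\mathcal C}\int\log G\,d\mu$ is finite.

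Choose $G_n\in\mathcal C$ with $\log G_n\in L^1(\mu)$ and $\int\log G_n\,d\mu\to\Lambda$. By Jensen's inequality and the convexity of $\mathcal C$,
$$\log\cosh\Big(\tfrac12\|\log G_n-\log G_k\|_1\Big)\le\int\log\frac{G_n+G_k}{2\sqrt{G_nG_k}}\,d\mu\longrightarrow0$$
as $n,k\to\infty$. So $\log G_n$ converges in $L^1(\mu)$. Passing to a subsequence, we have $G_n\to G$ a.e.\ for some function $G$ with $0<G<\infty$. Put $w=1/G$.

Suppose that $H_n\to H$ a.e., that $H_n\ge-G_n$, and that $G_n+tH_n\in\mathcal C$ for $0<t\le1/2$. Then
$$\int\log(1+tH_n/G_n)\,d\mu\le\Lambda-\int\log G_n\,d\mu.$$
Fatou's lemma gives $\int t^{-1}\log(1+tHw)\,d\mu\le0$. The integrand is at least $-2\log2$, so a second application of Fatou's lemma, as $t\to0$, gives $\int Hw\,d\mu\le0$.

The choice $H_n=\one-G_n$ shows that $\int w\,d\mu\le1$. Next let $f\in X$ satisfy $f^2<G$ a.e. The choice $H_n=\Delta(f_n)-f_n^2$, where $f_n=f\chi_{\{f^2\le G_n\}}$, shows that $\int\Delta(f)w\,d\mu\le\int f^2w\,d\mu$. By homogeneity this holds whenever $f^2w$ is bounded. For an arbitrary $f\in X$, apply it to $f\chi_{\{f^2w\le n\}}$ and use Fatou's lemma once more.
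\end{proof}

\begin{thebibliography}{99}
\bibitem{Al} E. A. Alekhno, \emph{Spectral properties of band irreducible operators}, Proceedings of Positivity IV, Dresden, 2006.
\bibitem{BMR} J. Bernik, L. W. Marcoux and H. Radjavi, \emph{Spectral conditions and band reducibility of operators}, J. London Math. Soc. 86 (2012).
\bibitem{CGZ} P. Cattiaux, A. Guillin and P.-A. Zitt, \emph{Poincar\'e inequalities and hitting times}, Ann. Inst. H. Poincar\'e Probab. Statist. 49 (2013).
\bibitem{CS} V. Cyr and O. Sarig, \emph{Spectral gap and transience for Ruelle operators on countable Markov shifts}, Comm. Math. Phys. 292 (2009).
\bibitem{Do} A. Dobrick, \emph{On the cyclicity conjecture}, arXiv:2610.10093.
\bibitem{Ga} N. Gao, \emph{Extensions of Perron--Frobenius theory}, Positivity 17 (2013).
\bibitem{Gl} J. Gl\"uck, \emph{Spectral gaps for hyperbounded operators}, Adv. Math. 362 (2020); arXiv:1802.09422.
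\bibitem{GS} B. M. Gurevich and S. V. Savchenko, \emph{Thermodynamic formalism for countable symbolic Markov chains}, Russian Math. Surveys 53 (1998).
\bibitem{HKO} D. W. Hadwin, A. K. Kitover and M. Orhon, \emph{Strong monotonicity of spectral radius of positive operators}, Houston J. Math. 41 (2015); arXiv:1205.5583, whose numbering we follow.
\bibitem{JJ} W. B. Johnson and L. Jones, \emph{Every $L_p$ operator is an $L_2$ operator}, Proc. Amer. Math. Soc. 72 (1978).
\bibitem{KLW} N. J. Kalton, E. Lorist and L. Weis, \emph{Euclidean structures and operator theory in Banach spaces}, Mem. Amer. Math. Soc. 288 (2023).
\bibitem{Ki} A. K. Kitover, \emph{A generalized Jentzsch theorem}, Positivity 9 (2005).
\bibitem{KM} I. Kontoyiannis and S. P. Meyn, \emph{Geometric ergodicity and the spectral gap of non-reversible Markov chains}, Probab. Theory Related Fields 154 (2012).
\bibitem{Ku} A. M. Kulik, \emph{Poincar\'e inequality and exponential integrability of the hitting times of a Markov process}, arXiv:1303.1257.
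\bibitem{LT} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach Spaces II}, Springer, 1979.
\bibitem{Lo} H. P. Lotz, \emph{Positive linear operators on $L^p$ and the Doeblin condition}, in: Aspects of Positivity in Functional Analysis, North-Holland, 1986.
\bibitem{Ma} I. Marek, \emph{Frobenius theory of positive operators: comparison theorems and applications}, SIAM J. Appl. Math. 19 (1970).
\bibitem{Mr} J. Mart\'{\i}nez, \emph{The essential spectral radius of dominated positive operators}, Proc. Amer. Math. Soc. 118 (1993).
\bibitem{MN} P. Meyer-Nieberg, \emph{Banach Lattices}, Springer, 1991.
\bibitem{MT} S. P. Meyn and R. L. Tweedie, \emph{Markov Chains and Stochastic Stability}, 2nd ed., Cambridge University Press, 2009.
\bibitem{Mi} L. Miclo, \emph{On hyperboundedness and spectrum of Markov operators}, Invent. Math. 200 (2015).
\bibitem{Nu} E. Nummelin, \emph{General Irreducible Markov Chains and Non-Negative Operators}, Cambridge University Press, 1984.
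\bibitem{Pa} B. de Pagter, \emph{Irreducible compact operators}, Math. Z. 192 (1986).
\bibitem{Ru} S. Ruette, \emph{On the Vere-Jones classification and existence of maximal measures for countable topological Markov chains}, Pacific J. Math. 209 (2003).
\bibitem{Sa} I. A. Salama, \emph{Topological entropy and recurrence of countable chains}, Pacific J. Math. 134 (1988).
\bibitem{Sw} J. M. Swart, \emph{Necessary and sufficient conditions for a nonnegative matrix to be strongly R-positive}, arXiv:1709.09459.
\bibitem{Wa} F.-Y. Wang, \emph{Criteria of spectral gap for Markov operators}, J. Funct. Anal. 266 (2014).
\end{thebibliography}

\end{document}
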